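# A trapped edge mode of the free elastic half-strip at a positive Poisson ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider symmetric time-harmonic vibrations of a homogeneous isotropic elastic half-strip with traction-free boundary. Computations published in 2006 indicate that its edge resonance becomes an embedded eigenvalue at the Lamé frequency, for a Poisson ratio close to $0.2248$. We prove that exactly one positive Poisson ratio $\nu_*$ gives a trapped mode at this frequency, that $1/5<\nu_*<1/4$, and that the mode is simple. We also show that there is no other trapped mode for $\nu>0$ in an explicit frequency range containing the computed edge resonance. Finally, every symmetric system of cracks across one section of an infinite strip traps a mode for some positive Poisson ratio. The proofs use neither a small parameter nor a computer.

**Key words.** Elastic waveguides, trapped modes, edge resonance, embedded eigenvalues, Lamé modes.

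## 1 Introduction

This article deals with an elastic half-strip, unbounded in the direction $(Ox)$, whose whole boundary is free of traction. We take the thickness equal to $\pi$ and the shear speed equal to $1$. Two parameters remain, the Poisson ratio $\nu$ and the squared frequency $K=\omega^2$. We study motions which are symmetric about the mid-line. At least one such Lamb wave propagates at each frequency. Therefore a *trapped mode*, that is a non zero solution of finite energy, always corresponds to an eigenvalue embedded in the continuous spectrum. Since the experiments of Shaw [15] on discs, free edges have been known to carry a very sharp resonance, the *edge resonance* (see the review [9]). The basic question is for which materials this vibration is exactly trapped.

Roitberg, Vassiliev and Weidl [14] proved that a trapped mode exists when $\nu=0$. In that case a hidden symmetry splits off the propagating wave. The same splitting underlies later theorems for rods [8], inhomogeneous strips [3] and cracked strips [7], all with $\nu=0$. In 2006, Pagneux [12] and Zernov, Pichugin and Kaplunov [17] found numerically that the resonance becomes real a second time, for $\nu\approx0.2248$ and $K=2$. This was explained by Lamé's explicit standing wave, which at $K=2$ satisfies the boundary conditions on the edge as well as on the faces.

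Chesnel and Pagneux [2] used a mechanism of the same kind in acoustics. An explicit solution decouples the propagating channel, and a trapped mode is obtained by tuning one parameter. Their proof needs a long branch and non-degeneracy assumptions on a limit scattering matrix. We refer to [1, 16] for more recent work on related scalar and Schrödinger models. The half-strip offers no asymptotic regime, and to our knowledge no trapped mode has been proved to exist in it for any $\nu>0$.

In the first part of the article, we prove that the mode of [12, 17] exists. We fix $K=2$ and take the Poisson ratio as the spectral parameter, as in the theory of the Cosserat spectrum [10]. Using a variational form of the superposition method [5], we reduce the problem to a quadratic form on the edge. The Lamé wave drops out of this form. The embedded eigenvalue then becomes a ground state, which can be detected by a change of sign. The same argument applies to cracks.

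In the second part, we show that this mode is the only one. For $0<\nu<1/2$, and for $K=2$ or $0<K\le \frac{9}{5(1-\nu)}$, we obtain
$$\text{a symmetric trapped mode exists}\iff K=2\ \text{ and }\ \nu=\nu_*,$$
with $1/5<\nu_*<1/4$. The proof rests on two identities of Rellich type, one for the mode and one for its primitive in $x$.

Section 2 is devoted to existence and Section 3 to uniqueness. In Section 4 we compare the results with published computations, and Section 5 lists what remains open. Two elementary estimates are proved in the Annex. The main results are Theorems 2.1 and 2.2 (existence) and Theorem 3.1 (classification).

## 2 Existence of trapped modes

### 2.1 Setting

Set $\ell=\pi/2$, $I=(-\ell,\ell)$ and $\Omega=(0,\infty)\times I$. For $0<\nu<1/2$ and $K>0$, define
$$\lambda=\frac{2\nu}{1-2\nu},\qquad \beta=\frac{\nu}{1-\nu}=\frac{\lambda}{\lambda+2},\qquad E=2(1+\beta)=\frac2{1-\nu},\qquad L=\frac K{\lambda+2}=\frac{K(1-\beta)}2 .$$
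Thus $\beta\in(0,1)$, and $\nu=1/5,\ 1/4$ correspond to $\beta=1/4,\ 1/3$. Let $\varepsilon(u)$ be the symmetric gradient of $u=(u_1,u_2)$ and let $\sigma(u)=\lambda(\operatorname{div}u)\,\mathrm{Id}+2\varepsilon(u)$. We consider the problem
$$\operatorname{div}\sigma(u)+Ku=0\ \text{ in }\Omega,\qquad \sigma(u)\mathbf n=0\ \text{ on }\partial\Omega. \tag{1}$$

Let $\mathcal V$ be the space of real fields $u\in H^1(\Omega)^2$ with $u_1$ even and $u_2$ odd in $y$. A *symmetric trapped mode* is a non zero $u\in\mathcal V$ such that
$$a(u,\tilde u):=\int_\Omega\sigma(u):\varepsilon(\tilde u)-K\,u\cdot\tilde u=0\qquad\text{for all }\tilde u\in\mathcal V.$$
By parity, the equality then holds for all $\tilde u\in H^1(\Omega)^2$.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and the norm of $L^2(I)$. Throughout, $n$ runs over the odd positive integers, and
$$c_n(y)=\sqrt{2/\pi}\,(-1)^{(n-1)/2}\cos ny,\qquad s_n(y)=\sqrt{2/\pi}\,(-1)^{(n-1)/2}\sin ny .$$
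These are orthonormal bases of the even and of the odd functions respectively. They satisfy $c_n(\ell)=0$ and $s_n(\ell)=\sqrt{2/\pi}$.

To $u\in\mathcal V$ we attach two *traces*,
$$g=u_2(0,\cdot)=\sum_n g_ns_n,\qquad b(\xi)=2\sqrt{2/\pi}\int_0^\infty u_1(x,\ell)\cos(\xi x)\,dx\quad(\xi>0).$$
They concern different components of $u$. By the $H^{1/2}$ trace theorem, $u\mapsto(g,b)$ therefore maps $\mathcal V$ onto $\mathcal G\times\mathcal B$, where these Hilbert spaces have the norms
$$\|g\|_{\mathcal G}^2=\sum_n ng_n^2,\qquad \|b\|_{\mathcal B}^2=\int_0^\infty(1+\xi)\,b^2\,d\xi .$$
We denote by $\mathcal V_0$ the kernel of this map.

### 2.2 Reduction to the boundary at the Lamé frequency

In the rest of Section 2 we take $K=2$, so that $L=1-\beta$. We abbreviate $z=\xi^2$, $t=n^2+z$ and $B=B_n=n^2-1$. Define
$$w_n(\xi)=\frac{zn^2-1}{t-2}-\frac{zn^2}{t-L}=\frac{z(z-L)}{t-L}-\frac{(z-1)^2}{t-2}. \tag{2}$$
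For $n=1$ the pole at $\xi=1$ cancels. This is how the decoupling of the Lamé wave appears. Indeed $w_1=\beta/(z+\beta)$, while for $n\ge3$
$$w_n=\frac{B\big((1+\beta)z-1\big)+\beta(z-1)}{(B+z-1)(B+z+\beta)}=\frac{\beta}{B+z+\beta}+\frac{(1+\beta)(z-1)B}{(B+z-1)(B+z+\beta)}. \tag{3}$$
These formulas also make sense for $\beta=1$. They give
$$w_n>0\ \text{ if } z\ge1,\qquad w_n<0\ \text{ if } n\ge3\text{ and } z\le1-\beta,\qquad \partial_\beta w_n=\frac{zn^2}{(t-L)^2}. \tag{4}$$
Moreover, locally uniformly in $\beta\in(0,1]$,
$$w_n=(1+\beta)\frac{zn^2}{t^2}+O\Big(\frac1t\Big),\qquad \int_0^\infty|w_n|\,d\xi\le Cn,\qquad \sum_n|w_n|\le C(1+\xi). \tag{5}$$
Hence the form
$$Q_\beta(g,b\,;\tilde g,\tilde b)=\sum_n\int_0^\infty w_n\,(g_n-b)(\tilde g_n-\tilde b)\,d\xi$$
is bounded on $\mathcal G\times\mathcal B$. We write $Q_\beta(g,b)$ for the associated quadratic form.

**Proposition 2.1.** *Let $0<\beta<1$ and $(g,b)\in\mathcal G\times\mathcal B$. There is a unique $u\in\mathcal V$ with traces $(g,b)$ such that $a(u,\cdot)$ vanishes on $\mathcal V_0$. For every $\tilde u\in\mathcal V$ with traces $(\tilde g,\tilde b)$, it satisfies*
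$$a(u,\tilde u)=\frac4\pi\,Q_\beta(g,b\,;\tilde g,\tilde b).$$

*Proof.* For $u\in\mathcal V$, set
$$X=-\int_\Omega u_1\cos(\xi x)\,c_n,\qquad Y=\int_\Omega u_2\sin(\xi x)\,s_n,\qquad e=g_n-b(\xi).$$
Integrating by parts, the transforms of $\varepsilon_{11}$ and $\varepsilon_{22}$ against $\sin(\xi x)c_n$ are $\xi X$ and $nY$. The transform of $2\varepsilon_{12}$ against $\cos(\xi x)s_n$ is $nX+\xi Y-e$. With $d=\xi X+nY$, Parseval's identity gives
$$\frac\pi2a(u,u)=\sum_n\int_0^\infty\Big[\lambda d^2+2\xi^2X^2+2n^2Y^2+(nX+\xi Y-e)^2-2X^2-2Y^2\Big]d\xi. \tag{6}$$
When $u$ runs over $\mathcal V_0$, the pair $(X,Y)$ runs over all pairs with $\sum_n\int t(X^2+Y^2)<\infty$. So $a(u,\cdot)$ vanishes on $\mathcal V_0$ if and only if, almost everywhere,
$$(\lambda+1)\xi d+(t-2)X=ne,\qquad(\lambda+1)nd+(t-2)Y=\xi e. \tag{7}$$
With $r=nX-\xi Y$, this system reads
$$(\lambda+2)(t-L)\,d=2\xi n\,e,\qquad (t-2)\,r=(n^2-\xi^2)\,e .$$
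It determines $(X,Y)$ almost everywhere, which proves uniqueness. For $n=1$ the second equation is simply $r=-e$.

For existence, take any $u^0\in\mathcal V$ with traces $(g,b)$, and let $(X,Y)$ solve (7). On the set $\{n=1,\ \xi\le2\}$ we have $|X|+|Y|\le C|e|$. Outside this set, the matrix of (7) is symmetric and at least $t-2\ge3t/5$. The residual of $(X^0,Y^0)$ in (7) is $\sqrt t$ times a square integrable function, because the stresses of $u^0$ belong to $L^2$. Hence $(X-X^0,Y-Y^0)$ is the transform of an element of $\mathcal V_0$, which we add to $u^0$.

Finally, by (7), the integrand of the polarised form of (6) reduces to $-(nX+\xi Y-e)\,\tilde e$. We have
$$nX+\xi Y-e=\frac{2\xi n\,d+(n^2-\xi^2)\,r}{t}-e=-2w_n\,e,$$
and the formula follows. $\square$

Symmetric trapped modes at $K=2$ thus correspond exactly to the non zero elements of the kernel of $Q_\beta$.

### 2.3 Dependence on the Poisson ratio

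Set $S=\sum_nw_n$. This is a smooth function of $\xi$, and by (5) we have $S\sim(1+\beta)\pi\xi/8$ at infinity. We shall often use the telescoping sum $\sum_{n\ge3}1/B_n=1/4$.

**Lemma 2.1.** *The set of $\beta\in(0,1]$ such that $S>0$ on $[0,\infty)$ is an interval $(\beta_0,1]$ with $0<\beta_0<1/4$.*

*Proof.* By (4), $S$ is nondecreasing in $\beta$ and positive for $z\ge1$. So the set is an interval, relatively open in $(0,1]$. For $z\le1$ and $n\ge3$, formula (3) gives $w_n\ge-(1-z)/(B-1)\ge-\frac87(1-z)/B$. For $\beta\geq1/4$ we deduce
$$S\ge\frac1{4z+1}-\frac27(1-z)>0 .$$
As $\beta\to0$, we have $w_1(1/2)\to0$, whereas $\sum_{n\ge3}w_n(1/2)$ stays below a negative constant. Hence $\beta_0>0$. $\square$

Let $\beta>\beta_0$. Then $S\ge c(1+\xi)$. For given $g\in\mathcal G$, the form $Q_\beta(g,\cdot)$ is therefore minimal at $b[g]=S^{-1}\sum_nw_ng_n$, which belongs to $\mathcal B$ by (5). The minimum is
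$$M_\beta(g)=\int_0^\infty m_\xi(g)\,d\xi,\qquad m_\xi(g)=\sum_nw_ng_n^2-\frac1S\Big(\sum_nw_ng_n\Big)^2=\frac1S\sum_{n<k}w_nw_k(g_n-g_k)^2 . \tag{8}$$
Here $k$ is odd too, and all sums and integrals converge absolutely by (5). The kernel of $Q_\beta$ consists of the pairs $(g,b[g])$ with $g$ in the kernel of $M_\beta$.

**Lemma 2.2.** *The forms $M_\beta$ depend continuously, in norm, on $\beta\in(\beta_0,1]$. For $g\ne0$, the function $\beta\mapsto M_\beta(g)$ is strictly increasing. For each $\beta$ there are $c,C>0$ such that*
$$M_\beta(g)\ge c\,\|g\|_{\mathcal G}^2-C\,\|g\|^2. \tag{9}$$

*Proof.* Continuity follows from (4), (5) and the lower bound for $S$. Let $\beta<\beta'$, and let $b'$ be the minimiser for $\beta'$. The differences $g_n-b'(\xi)$ do not all vanish, since $g_n\to0$ and $g\neq0$. So (4) gives
$$M_\beta(g)\le Q_\beta(g,b')<Q_{\beta'}(g,b')=M_{\beta'}(g).$$
Estimate (9) is proved in the Annex. $\square$

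The change of sign is provided by the next lemma, which we prove in §2.5.

**Lemma 2.3.** *We have $M_{1/4}(s_1)<0$, and $M_1(g)>0$ for all $g\in\mathcal G\setminus\{0\}$.*

### 2.4 Trapped modes of the half-strip and of cracked strips

**Proposition 2.2.** *Let $\mathcal G'$ be a closed subspace of $\mathcal G$ on which $M_{\beta_1}$ takes a negative value, for some $\beta_1>\beta_0$. Then there is $\beta\in(\beta_1,1)$ such that $M_\beta$ is nonnegative on $\mathcal G'$ and vanishes at some $g\in\mathcal G'\setminus\{0\}$. The field $u$ associated with $(g,b[g])$ satisfies $a(u,\tilde u)=0$ for all $\tilde u\in\mathcal V$ with $\tilde g\in\mathcal G'$.*

*Proof.* The infimum $\mu(\beta)$ of $M_\beta$ on the unit sphere of $\mathcal G'$ is continuous in $\beta$. Suppose that $\mu(\beta)=0$. The embedding $\mathcal G\subset L^2(I)$ is compact, so by (9) a minimising sequence has a non zero weak limit point $g$. A bounded nonnegative form is weakly lower semicontinuous, hence $M_\beta(g)=0$.

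Together with Lemma 2.3, this shows that $\mu(1)>0$. Since $\mu(\beta_1)<0$, the function $\mu$ has a zero in $(\beta_1,1)$. There, $g$ belongs to the kernel of the restriction of $M_\beta$ to $\mathcal G'$, and Proposition 2.1 gives the last assertion. $\square$

Taking $\mathcal G'=\mathcal G$ and $\beta_1=1/4$, we obtain the first main result.

**Theorem 2.1.** *There is $\beta_*\in(1/4,1)$ such that $M_{\beta_*}\ge0$ and such that Problem (1), with $K=2$ and $\nu=\nu_*:=\beta_*/(1+\beta_*)$, has a symmetric trapped mode.*

Now let $\Gamma\subset I$ be a non-empty finite union of open intervals, symmetric about $0$. Consider the cracked strip $\Pi_\Gamma=(\mathbb R\times I)\setminus(\{0\}\times\overline\Gamma)$. Its boundary, including both faces of the cracks, is free of traction.

**Theorem 2.2.** *For every such $\Gamma$, there is $\nu\in(0,\nu_*]$ such that $\Pi_\Gamma$ supports a trapped mode at $K=2$.*

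*Proof.* Let $\mathcal G'$ consist of the $g\in\mathcal G$ which vanish outside $\Gamma$. For $\beta=\beta_0$, the function $S$ is nonnegative and has a zero $\xi_1\in[0,1)$. Consider the odd function $\tau=\sum_nw_n(\xi_1)s_n$. It is not zero, because $w_1>0$. It is analytic on $I$, by the second expression in (2), since $\sum_ns_n/(n^2+c)$ solves $f''=cf$ in $I$. So there is an odd $g\in C_c^\infty(\Gamma)$ with $\langle g,\tau\rangle\ne0$.

For $\beta=\beta_0$, the function $1/S$ is not integrable near $\xi_1$. By Fatou's lemma in (8), $M_\beta(g)\to-\infty$ as $\beta\downarrow\beta_0$. Thus Proposition 2.2 applies. The value of $\beta$ that it provides is at most $\beta_*$, because $M_\beta$ is strictly positive for $\beta>\beta_*$ by Lemma 2.2.

Extend the resulting field to $x<0$, with $u_1$ even and $u_2$ odd in $x$. The extension belongs to $H^1(\Pi_\Gamma)^2$, since $u_2(0,\cdot)$ vanishes outside $\Gamma$. It satisfies the variational equation for test fields having the same parities. For test fields with other parities, the equation holds by symmetry. $\square$

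### 2.5 Proof of Lemma 2.3

$\star$ *The case $\beta=1/4$.* We first check that, for $n\ge3$,
$$w_n\le\frac{5z-4}{4B}+\frac1{4B^2}.$$
For $z\ge1$ this is immediate from the second expression in (3). For $z\le1$ we have $(B+z-1)(B+z+\frac14)\le B(B+2z-\frac34)$, so
$$\frac{B}{(B+z-1)(B+z+\frac14)}\ge\frac1B-\frac{2z-\frac34}{B^2}.$$
The bound follows because $\frac54(1-z)(2z-\frac34)\le\frac{125}{512}<\frac14$.

Since $\sum_{n\ge3}B^{-2}\le\frac1{64}+\frac1{24}\cdot\frac18=\frac1{48}$, we get
$$\sum_{n\ge3}w_n\le\frac{5z-4}{16}+\frac1{192}\le\bar S:=\frac{5z-3.9}{16}.$$
Here $w_1=1/(4z+1)$ and $w_1+\bar S\ge S>0$. Therefore
$$m_\xi(s_1)\le\min_{b\in\mathbb R}\big[w_1(1-b)^2+\bar Sb^2\big]=\frac{5z-3.9}{P(z)},\qquad P(z)=20z^2-10.6\,z+12.1 .$$
Set $\varrho=\sqrt{12.1/20}$. The substitution $\xi\mapsto\varrho/\xi$ gives $\int_0^\infty z\,d\xi/P=\varrho\int_0^\infty d\xi/P$. Hence
$$M_{1/4}(s_1)\le(5\varrho-3.9)\int_0^\infty\frac{d\xi}{P}.$$
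This is negative, because $25\varrho^2=15.125<15.21=3.9^2$.

$\star$ *The case $\beta=1$.* Now $w_1=1/(1+z)$. Set $v_n=g_1-g_n$ and $N=\sum_{n\ge3}v_n^2/B_n$. If $g\ne0$ then $N>0$, since $g_n\to0$.

Assume first that $z\le1$. For $n\ge3$, the numerator in (3) equals $(2B+1)z-(B+1)$, and the denominator is at least $(B-1)(B+1)$. So
$$w_n\ge-\rho_n,\qquad \rho_n:=\frac8{7B}\Big(1-\frac{17}9z\Big)_+,\qquad \rho:=\sum_{n\ge3}\rho_n\le\frac27w_1 .$$
By the Cauchy–Schwarz inequality,
$$m_\xi(g)\ge\min_{b\in\mathbb R}\Big[w_1b^2-\sum_{n\ge3}\rho_n(v_n-b)^2\Big]\ge-\frac{w_1}{w_1-\rho}\sum_{n\ge3}\rho_nv_n^2\ge-\frac85\Big(1-\frac{17}9z\Big)_+N .$$
Integrating, we find
$$\int_0^1m_\xi(g)\,d\xi\ge-\frac{16}{5\sqrt{17}}\,N\ge-0.78\,N. \tag{10}$$

Assume next that $z>1$. All the $w_n$ are positive, so (8) gives $m_\xi(g)\ge(w_1/S)\sum_{n\ge3}w_nv_n^2$. By the second expression in (3), $Bw_n$ increases with $B$. Thus
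$$B\,w_n\ge8w_3=\frac{8(17z-9)}{(z+7)(z+9)}.$$
To bound $S$, note that $2zn^2/t^2-w_n=(n^2-z)^2/(t^2(t-2))\ge0$. Apply $\xi\partial_\xi$ to the classical formula $\sum_nz/t=\frac\pi4\xi\tanh(\ell\xi)$. Since $s/\cosh^2s<1/4$ for $s\ge\pi/2$, we obtain
$$S\le\sum_n\frac{2zn^2}{t^2}=\frac{\pi\xi}4\Big(\tanh(\ell\xi)+\frac{\ell\xi}{\cosh^2(\ell\xi)}\Big)\le\frac{5\pi}{16}\,\xi\le\xi .$$
Consequently,
$$\int_1^\infty m_\xi(g)\,d\xi\ge N\int_1^\infty\frac{4(17z-9)\,dz}{z(z+1)(z+7)(z+9)}=\Big(\frac{128}{21}\ln8-\frac{13}6\ln2-\frac92\ln10\Big)N\ge0.81\,N .$$
Adding (10) gives $M_1(g)\ge0.03\,N>0$. $\square$

## 3 Absence of other trapped modes

### 3.1 Two identities on the edge

In this section, $K$ is no longer fixed. We assume that $K=2$ or $K\le\frac9{10}E$. In both cases $K<4$ and $L<1$, the latter because $EL=K(1-\beta^2)$.

Let $u$ be a symmetric trapped mode. We use the classical fact that
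$$e^{\delta x}u\in H^2(\Omega)^2\quad\text{for some }\delta>0. \tag{11}$$
It combines two results. Finite energy solutions of the planar traction problem with $L^2$ body forces are $H^2$ near a convex corner [6]. Finite energy solutions of a homogeneous elliptic problem in a half-cylinder decay exponentially [11, Chap. 5].

Set $h=u_1(0,\cdot)$ and, as before, $g=u_2(0,\cdot)$. Let $D$ be the operator $-d^2/dy^2$ on $I$ with Dirichlet conditions. On even functions, its eigenfunctions are the $c_n$, with eigenvalues $1,9,25,\dots$ On odd functions, they are $d_j=\sqrt{2/\pi}\,\sin jy$ with $j$ even, with eigenvalues $4,16,\dots$ We record that
$$\alpha:=\langle s_1,d_2\rangle^2=\frac{64}{9\pi^2}=0.7205\ldots$$

**Proposition 3.1.** *We have $g\ne0$, and*
$$K\|h\|^2=E\|g'\|^2-K\|g\|^2, \tag{12}$$
$$E\|h\|^2-K\beta^2\langle h,(D-L)^{-1}h\rangle=K\langle g,(D-K)^{-1}g\rangle. \tag{13}$$

*Proof.* The constitutive law can be written
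$$\sigma:\varepsilon=E\varepsilon_{22}^2+\frac{\sigma_{11}^2}{\lambda+2}+\sigma_{12}^2=E\varepsilon_{11}^2+\frac{\sigma_{22}^2}{\lambda+2}+\sigma_{12}^2. \tag{14}$$
For any field $U\in H^2(\Omega)^2$, we have
$$2a(\partial_xU,U)=-\int_I\big(\sigma(U):\varepsilon(U)-K|U|^2\big)(0,y)\,dy. \tag{15}$$

Take first $U=u$. The left hand side of (15) vanishes, and $\sigma_{11}=\sigma_{12}=0$ on the edge. The first form of (14) gives (12). If $g=0$, then $h=0$ by (12). The extension of $u$ by zero then solves the elliptic system in the whole strip. It is analytic, hence zero, which is excluded.

Take next $U(x,y)=-\int_x^\infty u(s,y)\,ds$, which belongs to $H^2$ by (11). Since $\partial_xU=u$, the left hand side of (15) vanishes again. Let $T$ and $R$ be the values of $\sigma_{12}(U)$ and $\sigma_{22}(U)$ at $x=0$. They vanish at $y=\pm\ell$. Integrating (1) in $x$ and using the conditions on the edge, we get at $x=0$
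$$T'=-KU_1,\qquad R'=-KU_2,\qquad T=\partial_yU_1+g,\qquad R=(\lambda+2)\partial_yU_2+\lambda h .$$
Hence $(D-K)T=-Kg$ and $(D-L)R=-K\beta h$. The second form of (14), inserted in (15), gives
$$KE\|h\|^2=\big(\|T'\|^2-K\|T\|^2\big)+\big(\|R'\|^2-L\|R\|^2\big),$$
which is (13). $\square$

We also need an orthogonality relation. Let $V$ be a smooth solution of the equation in the whole strip, bounded together with its derivatives, and free of traction on $y=\pm\ell$. By (11) we have $a(u,V)=0$. Green's formula then gives
$$\langle\sigma_{11}(V)(0,\cdot),h\rangle+\langle\sigma_{12}(V)(0,\cdot),g\rangle=0. \tag{16}$$

### 3.2 Away from the Lamé frequency

**Proposition 3.2.** *If $0<\nu<1/2$, $0<K\le\frac9{10}E$ and $K\ne2$, there is no symmetric trapped mode.*

*Proof.* $\star$ We first locate a Lamb wave. For $\max(L,K-1)<z<K$, set $p=\sqrt{z-L}$, $\kappa=\sqrt{K-z}$ and
$$F(z)=4zp\tanh(p\ell)-(2z-K)^2\,\frac{\tan(\kappa\ell)}{\kappa}.$$
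If $L>K-1$, the limit of $F$ at the left end is negative, because $K-2L=K\beta\ne0$. If $L\le K-1$, this limit is $-\infty$, because $K\ne2$. At the right end we have $p^2=KE/4\le E^2/4$, and the limit of $F$ is
$$K^2\ell\Big(E\,\frac{\tanh(p\ell)}{p\ell}-1\Big)\ge K^2\ell\Big(\frac4\pi\tanh\frac{\pi E}4-1\Big)>0,$$
since $E>2$. So $F$ has a zero $z=\xi^2$, at which $0<p^2<4$ and $0<\kappa<1$.

Set $V=(\Phi_x+\Psi_y,\ \Phi_y-\Psi_x)$, with $\Phi=A_1\sin(\xi x)\cosh(py)$ and $\Psi=A_2\cos(\xi x)\sin(\kappa y)$. This field solves the equation, $\sigma_{11}(V)$ vanishes at $x=0$, and
$$\sigma_{12}(V)=\cos(\xi x)\big[2A_1\xi p\sinh(py)+A_2(2z-K)\sin(\kappa y)\big],$$
$$\sigma_{22}(V)=\sin(\xi x)\big[A_1(2z-K)\cosh(py)+2A_2\xi\kappa\cos(\kappa y)\big].$$
Since $F(z)=0$, both stresses vanish on $y=\pm\ell$ for some $(A_1,A_2)\ne0$, and necessarily $A_1\ne0$. By (16), $g$ is orthogonal to
$$\tau(y)=\frac{\sinh(py)}{\sinh(p\ell)}-\frac{\sin(\kappa y)}{\sin(\kappa\ell)} .$$

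$\star$ Next we show that $g$ must oscillate. Integration by parts shows that $|\langle\tau,d_j\rangle|$ is proportional to $j/((j^2+p^2)(j^2-\kappa^2))$. Therefore
$$\sum_{j\ge4}\frac{\langle\tau,d_j\rangle^2}{\langle\tau,d_2\rangle^2}\le\sum_{j=4,6,\dots}\Big(\frac{16}{j(j^2+4)}\Big)^2\le\frac1{25}+4\sum_{i\ge3}\frac1{i^6}<\frac1{20}.$$
As $\langle g,\tau\rangle=0$, we get $\langle g,d_2\rangle^2\le\|g\|^2/20$. It follows that
$$|g_1|\le\big(\sqrt{\alpha/20}+\sqrt{1-\alpha}\big)\|g\|\le\tfrac34\|g\|,\qquad \|g'\|^2\ge9\|g\|^2-8g_1^2\ge\tfrac92\|g\|^2 .$$
Since $E/K\ge10/9$, identity (12) gives $\|h\|^2\ge4\|g\|^2$.

$\star$ The left hand side of (13) is at least
$$\Big(E-\frac{K\beta^2}{1-L}\Big)\|h\|^2=\frac{E-K}{1-L}\,\|h\|^2\ge\frac K9\|h\|^2\ge\frac{4K}9\|g\|^2 .$$
Since $K<3.6$, the right hand side of (13) is at most
$$K\Big(\frac1{20\,(4-K)}+\frac1{16-K}\Big)\|g\|^2\le\frac K4\|g\|^2 .$$
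This contradicts $g\ne0$. $\square$

### 3.3 At the Lamé frequency

We return to $K=2$ and to the notation of Section 2.

**Lemma 3.1.** *If a symmetric trapped mode exists, then $\beta<1/3$, $g_1\ne0$, and $|g_n|\le|g_1|/\sqrt{15}$ for all $n\ge3$.*

*Proof.* Apply (16) to the Lamé wave $V=(\sin x\cos y,\,-\cos x\sin y)$, for which $\sigma_{12}=0$ and $\sigma_{11}=-\sigma_{22}=2\cos x\cos y$. We obtain $\langle h,c_1\rangle=0$. So $\langle h,(D-L)^{-1}h\rangle\le\|h\|^2/(8+\beta)$, and (12), (13) give
$$\frac{8+9\beta}{8+\beta}\Big((1+\beta)\|g'\|^2-\|g\|^2\Big)\le\langle g,(D-2)^{-1}g\rangle\le\frac12\|g\|^2. \tag{17}$$
In particular $\|g'\|^2\le\frac32\|g\|^2$, that is $\sum_{n\ge3}(n^2-\frac32)g_n^2\le\frac12g_1^2$. This proves the assertions on the coefficients.

Write $g=g_1s_1+g_\perp$. If $\beta\ge1/3$, the left member of (17) is at least $Z:=0.44\,g_1^2+14.52\,\|g_\perp\|^2$. On the other hand,
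$$\langle s_1,(D-2)^{-1}s_1\rangle\le\frac\alpha2+\frac{1-\alpha}{14}<0.39 .$$
So the middle member of (17) is at most
$$\big(\sqrt{0.39}\,|g_1|+\sqrt{0.5}\,\|g_\perp\|\big)^2\le\Big(\frac{0.39}{0.44}+\frac{0.5}{14.52}\Big)Z<Z,$$
which is impossible. $\square$

The following sign property is proved in the Annex.

**Lemma 3.2.** *Let $0<\beta<1/3$. Then $S>0$ for $z\ge1-\beta$. If moreover $\beta>\beta_0$, then*
$$C_{nk}:=\int_0^\infty\frac{w_nw_k}{S}\,d\xi>0\qquad\text{for all }n,k\ge3 .$$

It allows us to show that every trapped mode is a ground state. The argument is Picone's identity for nonlocal forms, as in [4].

**Proposition 3.3.** *If a symmetric trapped mode exists at $K=2$, then $\beta>\beta_0$ and $M_\beta\ge0$.*

*Proof.* Normalise the mode by $g_1=1$, and set $v_n=1-g_n$. By Lemma 3.1, we have $\beta<1/3$, and $v_n\ge1/2$ for $n\ge3$.

The pair $(g,b)$ lies in the kernel of $Q_\beta$, so $Sb=\sum_nw_ng_n$. This holds for all $\xi\geq0$, since $b$ is continuous by (11). Suppose that $S(\xi_1)=0$. Then $\sum_{n\ge3}w_n(\xi_1)v_n=0$. But $\xi_1^2<1-\beta$ by Lemma 3.2, so every term of this sum is negative by (4). Therefore $S$ has no zero. Thus $\beta>\beta_0$, and $g$ belongs to the kernel of $M_\beta$.

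Let $f\in\mathcal G$ and $\phi_n=f_1-f_n$. Put $\psi_1=0$, $\psi_n=\phi_n^2/v_n$ for $n\ge3$, and $\tilde f_n=f_1^2-\psi_n$. Then $|\tilde f_n|\le C(|f_n|+|g_n|)$ for $n\ge3$, so $\tilde f\in\mathcal G$. Define $C_{1k}$ by the same formula as $C_{nk}$. The bilinear form $M_\beta(g,\tilde f)$ vanishes, so (8) yields
$$M_\beta(f)=\sum_{n<k}C_{nk}\big[(\phi_n-\phi_k)^2-(v_n-v_k)(\psi_n-\psi_k)\big]=\sum_{3\le n<k}C_{nk}\,v_nv_k\Big(\frac{\phi_n}{v_n}-\frac{\phi_k}{v_k}\Big)^2 .$$
The terms with $n=1$ have cancelled. The last sum is nonnegative by Lemma 3.2. $\square$

### 3.4 Classification

Suppose that two values $\beta<\beta'$ both give trapped modes at $K=2$, and let $f$ be the edge trace of the second mode. Proposition 3.3 and Lemma 2.2 give $0\le M_\beta(f)<M_{\beta'}(f)=0$, which is absurd. So $\beta_*$ is the only such value. It lies in $(1/4,1/3)$ by Theorem 2.1 and Lemma 3.1. By Lemma 3.1 again, the linear form $u\mapsto g_1$ is injective on the space of symmetric trapped modes. Adding Proposition 3.2, we arrive at the main result of the section.

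**Theorem 3.1.** *Let $0<\nu<1/2$, and assume that $K=2$ or $0<K\le\frac9{5(1-\nu)}$. Problem (1) has a symmetric trapped mode if and only if $K=2$ and $\nu=\nu_*$. This mode is unique up to a scalar factor, and*
$$\frac15<\nu_*<\frac14 .$$

**Remark 3.1.** For a plate of thickness $2H$ and shear speed $c_T$, the frequency of the mode is $\pi c_T/(\sqrt2H)$. In generalised plane stress, Problem (1) holds with $\beta$ equal to the Poisson ratio. The critical ratio for a thin strip is then $\beta_*\in(1/4,1/3)$.

## 4 Comparison with numerical results

Nothing in this section is used in the proofs. The value $\nu\approx0.2248$ of [12, 17] lies in the interval of Theorem 3.1. According to [12], the squared frequency of the edge resonance grows from about $1.6$ at $\nu=0$ to about $2.7$ near $\nu=1/2$. The upper limit in Theorem 3.1 grows from $1.8$ to $3.6$, so the theorem covers the whole computed curve.

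The identities (12) and (13) also account for the numerical value. At $K=2$, replace $g$ by $s_1$, as Lemma 3.1 suggests, and neglect the term in $\beta^2$. This leaves the approximate equation
$$\beta(1+\beta)\approx\langle s_1,(D-2)^{-1}s_1\rangle=-1-\frac{4\sqrt2}\pi\cot\frac\pi{\sqrt2}=0.3707\ldots,$$
whose solution corresponds to $\nu\approx0.224$.

## 5 Conclusion

Together with [14], our results show that in the range $K\le\frac9{5(1-\nu)}$ the free half-strip has symmetric trapped modes for exactly two nonnegative Poisson ratios, $0$ and $\nu_*$. The second one is a ground state of a problem whose eigenvalue is the Poisson ratio. The same principle produces trapped modes for arbitrary symmetric cracks in a cross-section.

We have not treated antisymmetric motions, nor the frequencies above this range other than $K=2$. In particular, the top of the band in which a single Lamb wave propagates is not covered. The analogous mode of the circular rod, found numerically in [13], also remains to be established.

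## Annex

**Proof of (9).** We use the inequality $(g_n-b)^2\ge(1-n/\xi)g_n^2+(1-\xi/n)b^2$. By (5) and a Riemann sum,
$$\sum_nw_n\Big(1-\frac\xi n\Big)\sim(1+\beta)\Big(\frac\pi8-\frac14\Big)\xi\qquad\text{as }\xi\to\infty .$$
Fix $\xi_2\ge1$ such that this sum is positive for $\xi\ge\xi_2$. All the $w_n$ are positive there, so $m_\xi(g)\ge\sum_nw_n(1-n/\xi)g_n^2$. By (5) and the substitution $\xi=ns$,
$$\int_{\xi_2}^\infty w_n\Big(1-\frac n\xi\Big)d\xi\sim(1+\beta)\Big(\frac\pi4-\frac12\Big)n\qquad\text{as }n\to\infty .$$
For $\xi\le\xi_2$, we have $|m_\xi(g)|\le C\|g\|^2$. Integrating in $\xi$ gives (9). $\square$

**Proof of Lemma 3.2.** Let $n,k\ge3$. For $1-\beta\le z\le1$, the numerator in (3) lies between $-\beta^2(B+1)$ and $\beta B$. The denominator is at least $(B-\beta)(B+1)$. As $\beta<1/3$ and $B\ge8$, we deduce that on this interval
$$-\frac\beta{2B}\le w_n\le\frac\beta B,\qquad S\ge\frac\beta{1+\beta}-\frac\beta8\ge\frac{5\beta}8 .$$
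With (4), this proves the first assertion.

The corresponding interval in $\xi$ has length at most $\beta$. Its contribution to $C_{nk}$ is therefore at least $-4\beta^2/(5B_nB_k)\ge-4/(45B_nB_k)$. Outside this interval, $w_nw_k/S>0$ by (4).

For $\xi\le1/2$, the numerator in (3) is at most $-\frac23B$ and the denominator is at most $\frac98B^2$. So $|w_n|\ge16/(27B)$, while $0<S\le w_1\le1$. This interval contributes at least $128/(729B_nB_k)$. Since $128/729>4/45$, we conclude that $C_{nk}>0$. $\square$

## References

[1] L. Chesnel, A few techniques to achieve invisibility in waveguides, arXiv:2511.09172.

[2] L. Chesnel, V. Pagneux, Simple examples of perfectly invisible and trapped modes in waveguides, arXiv:1709.08710.

[3] C. Förster, T. Weidl, Trapped modes for an elastic strip with perturbation of the material properties, *Quart. J. Mech. Appl. Math.* 59 (2006).

[4] R. L. Frank, R. Seiringer, Non-linear ground state representations and sharp Hardy inequalities, *J. Funct. Anal.* 255 (2008).

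[5] V. T. Grinchenko, V. V. Meleshko, *Harmonic Oscillations and Waves in Elastic Bodies* (in Russian), Naukova Dumka, 1981.

[6] P. Grisvard, Singularités en élasticité, *Arch. Rational Mech. Anal.* 107 (1989).

[7] A. Hänel, C. Schulz, J. Wirth, Embedded eigenvalues for an elastic strip with cracks, *Quart. J. Mech. Appl. Math.* 65 (2012).

[8] A. Holst, D. Vassiliev, Edge resonance in an elastic semi-infinite cylinder, *Appl. Anal.* 74 (2000).

[9] J. B. Lawrie, J. Kaplunov, Edge waves and resonance on elastic structures: an overview, *Math. Mech. Solids* 17 (2012).

[10] S. G. Mikhlin, The spectrum of a family of operators in the theory of elasticity, *Russian Math. Surveys* 28 (1973).

[11] S. A. Nazarov, B. A. Plamenevsky, *Elliptic Problems in Domains with Piecewise Smooth Boundaries*, de Gruyter, 1994.

[12] V. Pagneux, Revisiting the edge resonance for Lamb waves in a semi-infinite plate, *J. Acoust. Soc. Am.* 120 (2006).

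[13] V. Pagneux, Complex resonance and localized vibrations at the edge of a semi-infinite elastic cylinder, *Math. Mech. Solids* 17 (2012).

[14] I. Roitberg, D. Vassiliev, T. Weidl, Edge resonance in an elastic semi-strip, *Quart. J. Mech. Appl. Math.* 51 (1998).

[15] E. A. G. Shaw, On the resonant vibrations of thick barium titanate disks, *J. Acoust. Soc. Am.* 28 (1956).

[16] X. Yu, Y. Y. Lu, Existence of single-resonance parametric bound states in the continuum: system of Schrödinger equations, arXiv:2611.33784.

[17] V. Zernov, A. V. Pichugin, J. Kaplunov, Eigenvalue of a semi-infinite elastic strip, *Proc. R. Soc. A* 462 (2006).
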